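# Larkin roughness of an elastic string at the depinning threshold of exponentially elongated random media

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the geometry of a driven elastic string of length $L$ at its sample-dependent depinning threshold, in a medium of narrow random wells with transverse period $M=e^{\alpha L}$. For every $\alpha>0$ we prove that the critical configuration, divided by $L^{3/2}$, converges to the Gaussian field of the Larkin model, independently of the Gumbel fluctuations of the critical force. The amplitude is fixed by the limiting critical force $\varphi(\alpha)$ through the exact relation $\overline{w^2}/L^3\to-\varphi'(\alpha)^3/[720\,\varphi''(\alpha)]$. This gives a quantitative connection between the extreme statistics of the threshold and the anomalous roughness of elongated samples. For Gaussian well strengths we also obtain the saturation of the width in the particle limit.

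## I. Introduction

Domain walls, contact lines and crack fronts are elastic objects held back by quenched impurities. At zero temperature they move only above a critical force $F_c$. The last pinned configuration is rough, with a width $w\sim L^\zeta$. For a string with harmonic elasticity, simulations give $\zeta\simeq5/4$.

In a finite sample, $F_c$ and $w$ also depend on the transverse period $M$. Bolech and Rosso [1] observed that the distribution of $F_c$ changes from Gaussian to Gumbel as $k=M/L^\zeta$ grows. Bustingorry and Kolton [2] found numerically that $\overline{w^2}\simeq L^{2\zeta}G(k)$, where $G$ has a minimum followed by a slow increase. In their range of large $k$, the roughness exponent and the scaled width distribution kept their random-manifold form. They left open a quantitative theory connecting the increase to the extreme statistics of $F_c$. Kolton, Bustingorry, Ferrero and Rosso [3] later proposed, from a heuristic argument and a fit, that $G$ grows as a power of $\ln k$ with exponent close to 1.

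The nearest analytical results concern other ensembles. Fyodorov, Le Doussal, Rosso and Texier [4] obtained the Larkin exponent $3/2$ for an annealed average over all equilibria, which does not select the critical one. Kaspar and Mungan [5] proved that the threshold slopes are Brownian in a solvable chain of fixed period. Le Doussal and Wiese [6] solved the driven particle. In integrable models of last-passage percolation, conditioning on a rare large weight makes the optimal path diffusive [7,8], an effect analogous to the one found here.

In this paper we solve the problem posed in Ref. [2] when $\ln M$ is proportional to $L$, with any positive constant of proportionality. We use the narrow-well version of the model [9]. The results are proved for the actual critical configuration, at any disorder strength and without scaling assumptions.

## II. Method

### A. Model and observables

The string has heights $u_j$, with $j\in\mathbb Z/L\mathbb Z$, and we write $\Delta u_j=u_{j+1}-2u_j+u_{j-1}$. Each column $j$ carries an independent Poisson process of wells, repeated with period $M$. Units are chosen so that the density of wells and the elastic constant equal 1. The wells have independent, identically distributed strengths $h$, with $\overline{e^{th}}<\infty$ for all real $t$. Gaussian and bounded strengths are included.

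A configuration is *pinned* at force $F$ if every $u_j$ is a well whose strength $h_j$ bears the local load:

$$f_j\equiv F+\Delta u_j\le h_j. \tag{1}$$

An overloaded monomer jumps to the next well. The critical force $F_c$ is the largest $F$ at which a pinned configuration exists. The critical configuration is any measurable choice of a configuration pinned at $F_c$. With $\bar u$ its mean height, we study

$$w^2=\frac1L\sum_j(u_j-\bar u)^2,\qquad U_L(j/L)=\frac{u_j-\bar u}{L^{3/2}}, \tag{2}$$

where $U_L$ is interpolated linearly. We set $w=0$ in the very unlikely event that a column has no well.

We use three standard tools.

- *Tilt symmetry.* Translating the columns by deterministic amounts preserves the law of the medium.
- *The Mecke formula* [10, Thm. 4.4]. The mean number of tuples of wells with a given property is found by inserting wells into an independent medium and integrating over their heights and strengths.
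- *The Harris inequality* [10, Thm. 20.4]. An event preserved by adding wells is nonpositively correlated with one preserved by deleting wells.

Let $H(f)=P(h\ge f)$. For $\operatorname{Re}z>0$ let

$$m(z)=\int e^{zf}H(f)\,df=\overline{e^{zh}}/z.$$

Fix $h_0\le2$ with $H(h_0)>0$. Positive constants $c,C,\epsilon$ may change from line to line. They are uniform when the parameter $\lambda$ below ranges over a compact subset of $(0,\infty)$.

### B. Open strings

Consider $n$ columns of a nonperiodic medium, with given loads $f_1,\dots,f_n$. A path $v_0,\dots,v_{n+1}$ is *$f$-pinned* if, for $1\le j\le n$, $v_j$ is a well of strength at least $f_j+\Delta v_j$. The two ends are arbitrary real numbers. The *gain* of the path is $\sum_j\Delta v_j$, which is its exit slope minus its entry slope.

Lowering an end keeps a path pinned. The pointwise minimum of two pinned paths is also pinned, which is the static form of the no-passing rule [11].

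Take $f=0$ and both ends at 0. Pinned paths exist almost surely, close to sufficiently concave parabolas. Only finitely many lie below a given height, by the Mecke formula, since a path of depth $x$ has some $\Delta v_j\ge x/n^2$. There is therefore a least pinned path $v^*$. Put $a^*=-v_1^*$, $b^*=-v_n^*$ and $T_n=a^*+b^*$. Then $T_n$ is the largest possible gain.

A *word* is a sequence of loads together with the wells of the corresponding columns. Its *weight* at tilt $\lambda$ is the measure $\prod_je^{\lambda f_j}H(f_j)\,df_j$ times the law of the wells. A *bubble* is an $f$-pinned path on a subinterval, with both ends at 0 and strictly negative in between. A word is *reduced* if it has no bubble. Bubbles play the role of the forbidden subconfigurations of sandpiles [12].

Let $Z_n(\lambda)$ be the weight of the reduced words of length $n$, with $Z_0=1$. A $0$-pinned path $v$ is the least one exactly when the medium seen from $v$, with loads $f=\Delta v$, is reduced. The map $v\mapsto\Delta v$ has Jacobian $n+1$. By the Mecke formula, the law of $\Delta v^*$ is thus the weight of reduced words at tilt 0, divided by $n+1$. Since subwords of reduced words are reduced,

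$$Z_n(\lambda)=(n+1)\overline{e^{\lambda T_n}},\qquad Z_{n+n'}\le Z_nZ_{n'},\qquad Z_n\le m^n. \tag{3}$$

We can therefore define

$$\Lambda(\lambda)=\lim_n\frac{\ln Z_n(\lambda)}n=\inf_n\frac{\ln Z_n(\lambda)}n. \tag{4}$$

This function is convex, and $\Lambda(0)=0$. By tilt symmetry, for any fixed ends and any $\theta>0$,

$$P(\text{some }f\text{-pinned path has gain}\ge g)=P\Big(T_n\ge g+\sum_jf_j\Big)\le Z_n(\theta)e^{-\theta(g+\sum_jf_j)}. \tag{5}$$

### C. Joining open strings

A bound in the opposite direction follows by concatenation. Related superadditivity arguments are used for activated random walks [13].

A *link* of length $n$, type $(a,b)$ and slope $\sigma$ is the following event. There is a $0$-pinned path with given ends $y$ and $y'=y+(n+1)\sigma$, entry slope at most $\sigma-a$ and exit slope at least $\sigma+b$. In addition, the end column has a well of strength at least $h_0$ in $[y'-1,y']$. A link has probability $\kappa p_n(a,b)$, where

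$$\kappa=1-e^{-H(h_0)},\qquad p_n(a,b)=P(a^*\ge a,\ b^*\ge b).$$

Two consecutive links form a pinned path if the entry bound of the second is at least $2-h_0$ below the exit bound of the first: lower their common end to the extra well. We call $g=a+b-(2-h_0)$ the *net gain* of a link. Joining many independent copies gives

$$\kappa p_n(a,b)\,e^{\lambda g}\le e^{(n+1)\Lambda(\lambda)}. \tag{6}$$

In particular $\Lambda$ is finite. Letting successively $\lambda\to0$, $a,b\to-\infty$ and $n\to\infty$ shows that $\Lambda(0^+)=0$.

With $f=\Delta v^*$ we have $|a^*|,|b^*|\le\sum_j|f_j|$. By the exponential Markov inequality, words with $\sum_j|f_j|>Cn$ have weight below $e^{n\Lambda}/2$. Summing over the $O(n^2)$ remaining integer parts of $(a^*,b^*)$ yields

$$e^{n\Lambda}\le Z_n\le Cn^3\sup_{a,b}p_n(a,b)e^{\lambda(a+b)}\le C'n^3e^{n\Lambda}. \tag{7}$$

Finally, let $h_{\max}\le\infty$ be the upper edge of the strength distribution. For $F<h_{\max}$, with probability at least $c^n$ every column has a sufficiently strong well very close to a parabola of curvature $F$. Together with (3), this gives

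$$\lambda F-C_F\le\Lambda(\lambda)\le\lambda h_{\max}-\ln\lambda\qquad(\lambda>0). \tag{8}$$

Consequently, $\Lambda$ cannot stay within a bounded distance of a linear function as $\lambda\to\infty$.

## III. Results

### A. Roughness at the critical point

The periodic Larkin field is

$$X(x)=\sqrt2\sum_{n\ge1}\frac{\xi_n\cos2\pi nx+\xi_n'\sin2\pi nx}{(2\pi n)^2},$$

with independent standard Gaussian coefficients.

**Theorem.** *The function $\Lambda$ is infinitely differentiable on $(0,\infty)$, with $\Lambda''>0$. For every $\alpha>0$ there is a unique $\lambda>0$ such that $\lambda\Lambda'(\lambda)-\Lambda(\lambda)=\alpha$. Set $\varphi(\alpha)=\Lambda'(\lambda)$ and $D(\alpha)=\Lambda''(\lambda)$.*

*Let $L\to\infty$ with $\alpha_L=L^{-1}\ln M\to\alpha\in(0,\infty)$, and define $s$ by*

$$F_c=F(s)\equiv\varphi+\frac{s-\frac32\ln L-\frac12\ln(2\pi D)}{\lambda L}, \tag{9}$$

*with $\lambda,\varphi,D$ evaluated at $\alpha_L$. Then $(s,U_L)$ converges in law, in $\mathbb R\times C[0,1]$, to an independent pair. The first component has distribution function $\exp(-e^{-s})$, and the second is $\sqrt{D(\alpha)}\,X$. Moreover,*

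$$\frac{\overline{w^2}}{L^3}\longrightarrow\frac{D(\alpha)}{720}=-\frac{\varphi'(\alpha)^3}{720\,\varphi''(\alpha)}. \tag{10}$$

Equation (10) has no adjustable parameter. The dependence of the critical force on $\ln M$ determines the width.

The theorem also gives the limiting distribution $\Phi$ of $w^2/\overline{w^2}$. It is the law of $(90/\pi^4)\sum_nE_n/n^4$, with independent unit exponentials $E_n$, so

$$\int_0^\infty e^{-tx}\Phi(x)\,dx=\frac{y^2}{\cosh y-\cos y},\qquad y=(360t)^{1/4}. \tag{11}$$

Thus the exponent $3/2$ and the distribution that Ref. [2] found in very narrow samples reappear in exponentially elongated ones.

The scaling function is constrained as well. If $\overline{w^2}\simeq L^{2\zeta}G(k)$ holds within constant factors for $1\le\alpha_L\le2$, then (10) forces

$$G(k)\asymp(\ln k)^{3-2\zeta}. \tag{12}$$

For $\zeta=5/4$ the exponent is $1/2$, about half the value proposed in Ref. [3].

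The proof occupies Secs. III.B to III.E. We first show that a rare pinned string seldom has a long competitor, so that its loads decorrelate along the string. We then count such strings and identify the critical one.

### B. Cost of a second pinned path

The essential inequality is

$$\Lambda(\lambda)>2\Lambda(\lambda/2)\qquad\text{for every }\lambda>0. \tag{13}$$

Suppose that it fails. By convexity, $\Lambda$ is linear on a maximal interval $[0,\lambda_0]$, and $\lambda_0<\infty$ by (8). Subtracting a constant from all strengths subtracts a linear function from $\Lambda$. We may therefore assume that $\Lambda=0$ on $[0,\lambda_0]$ and $\Lambda>0$ beyond it. We show that short pieces with a large gain can then be placed in so many ways that (7) is violated.

*Ordinary links.* Take $\lambda=0.995\lambda_0$, and consider an initial or final partial sum of the loads of a reduced word of length $n$. By (3) and (7), the weight on which this sum is below $-x$ is at most $Cn^4e^{-\lambda x}$. The weight on which it exceeds $x$ is at most $Cn^6e^{-(\lambda_0-\lambda)x}$.

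Since $Z_n\ge1$, all these sums lie between $-(6/\lambda)\ln n$ and $C\ln n$ on a set of weight at least $1/2$. The variables $a^*$ and $b^*$ are averages of such sums. Hence some integer type $(a,b)$, within 1 of this range, has $p_n(a,b)e^{\lambda(a+b)}\ge n^{-1-o(1)}$. For all large $n$, it follows that

$$\kappa p_n(a,b)e^{\lambda_0g}\ge n^{-9/8},\qquad\kappa p_n(a,b)\ge n^{-C_1}, \tag{14}$$

with a fixed constant $C_1$.

*Strong chains.* Put $A=(9C_1+4)/\lambda_0$ and $\lambda_1=\lambda_0+1/(8A)$. Since $\Lambda(\lambda_1)>0$, (7) provides a fixed link, of net gain $g_0$, whose probability is at least $2e^{-\lambda_1g_0}$. Require also that its path stay within a large fixed distance $d_1\ge1$ of its chord. By (6), its probability $\pi_0$ then satisfies

$$e^{-\lambda_1g_0}\le\pi_0\le e^{-\lambda_0g_0},\qquad g_0>0.$$

For large $r$, join $\lceil A\ln r/g_0\rceil$ copies. This *strong chain* occupies $\ell_1=O(\ln r)$ columns. Its net gain $g_1$ and probability $\pi_1$ obey

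$$\pi_1e^{\lambda_0g_1}\ge cr^{-1/8},\qquad\pi_1\le r^{-9C_1-4}. \tag{15}$$

Its translates by the lattice $\ell_1\mathbb Z\times3d_1\mathbb Z$ are independent.

*Counting.* Consider the lengths $n\in[r,1.01r]$ with $n+1\in\ell_1\mathbb Z$. There are only $O(\ln^2r)$ possible types in (14), so $r^{1-o(1)}$ of these lengths share one type $(a,b)$.

Starting at the origin, perform nine stages, each made of an ordinary link followed by a strong chain. Put $\sigma_i=(i-1)(g+g_1-1)$. At stage $i$, choose one of the above lengths and a slope in $[\sigma_i+a-1,\sigma_i+a]$ such that the link ends on the lattice. Attach there a strong chain with entry bound $\sigma_i+g-1$. The joining condition then holds throughout.

Each stage offers at least $r^{2-o(1)}$ choices. A sequence of choices is specified by the starting points $\mathbf z=(z_1,\dots,z_9)$ of its strong chains. Each $z_i$ has at most $r^3$ possible values, and strong chains of different stages use disjoint columns.

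Let $E_{\mathbf z}$ be the event that all eighteen pieces are present. By (14) and (15),

$$P(E_{\mathbf z})\ge cr^{-9C_1}\pi_1^9,\qquad P(E_{\mathbf z})\,e^{9\lambda_0(g+g_1)}\ge cr^{-45/4}.$$

The probability that $E_{\mathbf z}$ occurs together with a strong chain at another admissible position is at most $9r^3\pi_1^{10}\le P(E_{\mathbf z})/2$. Removing this possibility makes the events disjoint. Therefore

$$P\Big(\bigcup_{\mathbf z}E_{\mathbf z}\Big)e^{9\lambda_0(g+g_1)}\ge r^{18-45/4-o(1)}=r^{27/4-o(1)}.$$

On the other hand, every $E_{\mathbf z}$ gives a pinned path of gain at least $9(g+g_1-1)$ from the origin to one of at most $r^3$ ends. By (5) and (7), the left side is at most $Cr^6$. This contradiction proves (13).

We draw two consequences. First, fix two ends and a number $g$. By the Harris inequality and (5) with $\theta=\lambda/2$, the reduced words of length $n$ that contain an $f$-pinned path with these ends and gain at least $g$ have weight at most

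$$Z_n(\lambda/2)^2e^{-\lambda g/2}\le Ce^{(\Lambda-\epsilon)n-\lambda g/2}. \tag{16}$$

Second, long bubbles are rare. A bubble has positive gain. So the words of length $n$ that are spanned by a bubble, and whose first $n-1$ columns are reduced, have weight at most

$$m(\lambda/2)Z_{n-1}(\lambda/2)Z_n(\lambda/2)\le Ce^{(\Lambda-\epsilon)n}.$$

Take a word with no bubble on fewer than $\ell$ columns. Read it from the left, cut out the first bubble to be completed, and repeat. This decomposes it into reduced words alternating with words of the kind just bounded.

Multiply all weights by $e^{-(\Lambda+\eta)n}$, with $0<\eta\le1$, and sum over lengths. Each reduced piece contributes at most $C\eta^{-4}$, and each bubble at most $Ce^{-\epsilon\ell}$. Let $B_n$ be the weight of the words of length $n$ that have bubbles, but none on fewer than $\ell$ columns. Summing the geometric series gives

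$$B_n\le C\eta^{-8}e^{-\epsilon\ell}e^{(\Lambda+\eta)n}\qquad\text{if }C\eta^{-4}e^{-\epsilon\ell}\le\tfrac12. \tag{17}$$

### C. Correlations along the string

Fix a large $\ell$ and call every $\ell$-th column a *junction*. The $\ell-1$ columns between two junctions form a *block*. The *truncated model* forbids only the bubbles that contain at most one junction. By (17) with $\eta=e^{-\epsilon\ell/5}$, its growth rate $\Lambda_\ell$ satisfies

$$0\le\Lambda_\ell-\Lambda\le e^{-\epsilon\ell/5}. \tag{18}$$

Let $Y$ be the set of reduced blocks. Let $q(f;y,y')$ be the probability that blocks $y,y'$, joined by a junction of load $f$, form a reduced word. It is nondecreasing in $f$. For a complex tilt $z$, put

$$K_z(y,y')=\frac1{m(\lambda)}\int e^{zf}H(f)\,q(f;y,y')\,df.$$

Let $\mu_z$ be $m(\lambda)e^{-\ell\Lambda(\lambda)}$ times the weight on $Y$ at tilt $z$. The kernel $K_z$, integrated against $\mu_z$, is the transfer operator of the truncated model. We use the supremum norm, and omit the subscript when $z=\lambda$.

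The kernel $K$ lies in $[0,1]$, and $\mu(Y)\le C\ell^3$. The spectral radius is $\rho=e^{\ell(\Lambda_\ell-\Lambda)}\in[1,2]$.

*Regular blocks.* Put $d_0=\lceil\ln^4\ell\rceil$. Consider the $f$-pinned paths that start at height 0 in a block or at its preceding junction, stay negative, and end at the following junction at a depth $d\ge d_0$. The block is *regular* if all of them have exit slope at most $-d^{1/4}$, and if the mirror condition also holds. Let $R$ be the set of regular blocks.

Consider a violating path with $n\ge1$ interior columns and final depth in $[d,d+1)$, with $d$ an integer. After its end is lowered to depth $d+1$, both its exit slope and its gain exceed $-2d^{1/4}$. If $n>d^{1/3}$, (16) bounds the corresponding $\mu$-measure by $C\ell^3e^{-cd^{1/3}}$.

If $n\le d^{1/3}$, we use tilt symmetry. The largest exit slope has the law of

$$b^*-\frac{d+1+\sum_jjf_j}{n+1}.$$

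Since $b^*=\sum_jj\,\Delta v_j^*/(n+1)$, for $\theta=\lambda/2$ we have

$$\overline{e^{\theta b^*}}\le\prod_{j=1}^nm\Big(\frac{\theta j}{n+1}\Big)\le C^n.$$

The Markov inequality and integration over the loads give the bound $C\ell^3C^n\exp[\lambda d^{1/4}-\theta d/(n+1)]$. This is again at most $C\ell^3e^{-cd^{1/3}}$. Summing over $n<\ell$ and $d\ge d_0$ shows that $\mu(Y\setminus R)\le1/4$ for large $\ell$.

Now let $y,y'\in R$ and $f\in[h_0-1,h_0]$. With probability at least $e^{-d_0}/2$, the junction has no well at a depth between 0 and $d_0$, and each well at depth $d\ge d_0$ has strength below $d^{1/4}$. No bubble can then cross the junction, because it would have $\Delta v\ge2d^{1/4}$ there. Thus

$$\frac{e^{\lambda f}H(f)\,q(f;y,y')}{m(\lambda)}\ge\delta\equiv e^{-2d_0}. \tag{19}$$

The losses below are powers of $\delta$, which decays much more slowly with $\ell$ than the error in (18).

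*Spectral gap.* The operator $K$ is positive and Hilbert–Schmidt on $L^2(\mu)$. By the Krein–Rutman theorem, $K\psi=\rho\psi$ for some $\psi\ge0$ with $\mu(\psi)=1$. It follows successively that $\rho\psi\le1$, that $\mu(\psi1_R)\ge3/4$, and that $\psi\ge3\delta/8$ on $R$.

For $0<t\le1$, let $K^{(t)}$ have the nonnegative kernel $K-t\delta1_{R\times R}$, and put $V=\psi+t\delta1_{Y\setminus R}$. Then

$$K^{(t)}V\le\rho\psi+\tfrac14t\delta-\tfrac34t\delta1_R\le\rho V-\tfrac12t\delta\le\rho(1-t\delta/6)V.$$

Hence

$$\|(K^{(t)})^n\|\le\frac6{t\delta}\,\rho^n(1-t\delta/6)^n. \tag{20}$$

The operator $K$ is a rank-one perturbation of $K^{(1)}$. For $|x|>\rho(1-\delta/12)$, its resolvent is therefore bounded by $\delta^{-C}(1+|1-\Gamma(x)|^{-1})$, where

$$\Gamma(x)=\delta\sum_{n\ge1}x^{-n}\mu\big(1_R(K^{(1)})^{n-1}1_R\big).$$

Since $\rho$ is an eigenvalue, $\Gamma(\rho)=1$. The coefficients of $\Gamma$ are nonnegative, and the first is at least $3\delta/4$. Thus

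$$|\Gamma'(\rho)|\ge\tfrac12,\qquad\operatorname{Re}[1-\Gamma(\rho e^{i\vartheta})]\ge c\delta(1-\cos\vartheta).$$

Also $|\Gamma'|,|\Gamma''|\le\delta^{-C}$ by (20). For a suitable $C_2$, it follows that $\rho$ is a simple zero of $1-\Gamma$ and the only zero in $|x|\ge\rho(1-\delta^{C_2})$. On the boundary circle, $|1-\Gamma|\ge\delta^C$.

By (7), $K_z$ is analytic with norm at most $C\ell^3$ for $|z-\lambda|\le1/\ell$. Contour integration of the perturbed resolvent now gives, for $|z-\lambda|\le\delta^C$,

$$K_z^n=\rho(z)^n\big[P_z+O(\delta^{-C}e^{-n\delta^C})\big]. \tag{21}$$

Here $\rho(z)$ and the rank-one projection $P_z$ are analytic, with $|\rho(z)-\rho|\le1/2$ and $\|P_z\|\le\delta^{-C}$.

*Smoothness and curvature.* By (21), $\Lambda_\ell$ extends analytically, and its $p$-th derivative is bounded by $\delta^{-C_p}$. On a compact interval we have the interpolation inequality

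$$\|g^{(p)}\|\le C\big(\|g\|^{1/2}\|g^{(2p)}\|^{1/2}+\|g\|\big).$$

Apply it to $g=\Lambda_{\ell+1}-\Lambda_\ell$ and use (18). Every derivative of $\Lambda_\ell$ converges exponentially fast in $\ell$, so $\Lambda$ is smooth.

The constant lower bound (19) on a unit interval of loads implies

$$|K_{\lambda+i\tau}(y,y')|\le K^{(t)}(y,y'),\qquad t=c\min(\tau^2,1). \tag{22}$$

By (20), $|\rho(\lambda+i\tau)|\le\rho(1-c\delta\tau^2)$ for small $\tau$. This gives $\Lambda_\ell''\ge c\delta/\ell$. Taking $\ell$ large,

$$\Lambda''\ge c\delta/\ell-e^{-c\ell}>0.$$

The function $\alpha(\lambda)=\lambda\Lambda'-\Lambda=\lambda^2(\Lambda/\lambda)'$ is therefore strictly increasing. It tends to 0 at the origin, because $0\le\alpha(\lambda)\le\Lambda(2\lambda)-2\Lambda(\lambda)$. If it were bounded, $\Lambda$ would stay within a bounded distance of a linear function, contrary to (8). This proves the first paragraph of the theorem. Differentiation gives

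$$\varphi'=\frac1\lambda,\qquad\varphi''=-\frac1{\lambda^3D},$$

which is the equality in (10).

### D. Distribution function of the traps

We return to a closed string of length $L$, still in a nonperiodic medium. A *trap* at force $F$ is a pinned configuration with no bubble below it on any arc of at most $L-1$ columns.

Let $W(f)$ be $\prod_jH(f_j)$ times the probability that no such bubble exists. On the hyperplane $\sum_jf_j=LF$, define

$$d\mathcal N_F=W(f)\,df_1\cdots df_{L-1}.$$

By the Mecke formula, $\mathcal N_F/L$ is the intensity of traps per unit height of $u_0$. The factor $L$ is the Jacobian.

Write $F=\Lambda'(\lambda)$, $D=\Lambda''(\lambda)$ and $I(F)=\lambda F-\Lambda(\lambda)$. Divide the ring into a fixed number of arcs, and let $t_j$ be bounded real numbers, constant on each arc. With $\langle\cdot\rangle$ denoting the average over $j$, we claim that

$$\int e^{\sum_jt_j(f_j-F)/\sqrt L}\,d\mathcal N_F=\frac{e^{-LI(F)}}{\sqrt{2\pi LD}}\Big[e^{\frac D2(\langle t^2\rangle-\langle t\rangle^2)}+o(1)\Big], \tag{23}$$

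uniformly in the arcs and for $\lambda$ in compact sets.

We use the spectral method for local limit theorems [14]. Choose $\ell=\lceil\ln^2L\rceil$, so that $\delta^{-1}=L^{o(1)}$ while $e^{-\epsilon\ell}$ is smaller than every power of $1/L$. Truncate the ring as in Sec. III.C, lengthening one block by $L\bmod\ell$. Call the resulting weight $W_\ell\ge W$, and put

$$\mathcal Z(z)=\int e^{\sum_jz_jf_j}W_\ell(f)\,d^Lf.$$

*Truncation error.* If a ring has a bubble, delete a column outside that bubble. The factor $e^{\lambda f}H(f)$ of this column is bounded and integrable. The remaining word is controlled by (17) with $\eta=1/L$. So at tilt $\lambda$ the truncation error is at most $e^{L\Lambda}L^{-p}$ for every $p$ and large $L$, both on the hyperplane and in the full integral.

By the Cauchy–Schwarz inequality, it therefore suffices to prove (23) for $W_\ell$, with both $t$ and $2t$. The probability of having no bubble is continuous in the loads, so the hyperplane integral is continuous in $F$. Fourier inversion then expresses the truncated left side of (23) as

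$$\frac1{2\pi}\int\mathcal Z(z)\,e^{-F\sum_jz_j}\,d\tau,\qquad z_j=\lambda+\frac{t_j}{\sqrt L}+i\tau. \tag{24}$$

*Small $\tau$.* The function $\mathcal Z$ is the trace of a product with one power of $K_z$ for each arc. A bounded number of other factors account for the ends of the arcs and for the longer block. These have bounded kernels and measures of mass at most $C\ell^3$.

By (21), $\mathcal Z(z)\exp[-\sum_j\Lambda_\ell(z_j)]$ is analytic in the tilts of the arcs and bounded by $\delta^{-C}$ on a polydisc of radius $\delta^C$. For $|\tau|\le L^{-2/5}$, Cauchy's estimate shows that it equals $\chi_L+o(1)$, where $\chi_L$ is its value at $z_j\equiv\lambda$.

If $\ell$ divides $L$, then $\chi_L=\operatorname{Tr}P_\lambda+o(1)=1+o(1)$. In general, choose $L'\in[L,L+\ell(\ell+1)]$ congruent to $L$ modulo $\ell$ and divisible by $\ell+1$. By (21), replacing $L$ by $L'$ at fixed $\ell$ changes $\chi$ by $o(1)$. By (18) and the truncation estimate, so does then replacing $\ell$ by $\ell+1$. Hence $\chi_L\to1$ in all cases.

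Expanding $\Lambda_\ell$ to second order leaves a remainder $L^{-1/5+o(1)}$ in the exponent. The resulting Gaussian integral in (24) is the right side of (23).

*Large $\tau$.* The integrand defining $K_z$ has uniformly bounded variation at real tilt, since $H$ and $q$ are monotone. Thus $|K_z(y,y')|\le C\min(1,|\tau|^{-1})$. Use this bound at two junctions, and use (20) and (22) on each arc. For $|\tau|>L^{-2/5}$, the integrand of (24) is then at most

$$e^{-LI(F)}L^C\exp(-c\delta L^{1/5}/\ell)\min(1,\tau^{-2}).$$

Its integral is negligible, which proves (23).

Normalize $\mathcal N_F$ to a probability, and put $S_j=\sum_{i\le j}(f_i-F)$. By (23), the finite-dimensional laws of $S_{\lfloor Lx\rfloor}/\sqrt{LD}$ converge to those of a Brownian bridge, with uniformly bounded exponential moments.

The slopes of the trap are $u_{j+1}-u_j=S_j-\langle S\rangle$. So $\int(U_L')^2$ has bounded moments, which gives tightness in $C[0,1]$. The joint moments of the values of $U_L$ converge by dominated convergence. Centering a Brownian bridge, integrating it and centering again gives $X$. Therefore, for a trap,

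$$U_L\Rightarrow\sqrt D\,X,\qquad\overline{(w^2/L^3)^2}\le C. \tag{25}$$

### E. Selection of the critical configuration

Take $F=F(s)$ as in (9), with $|s|\le\ln^2L$. Since $I(\varphi)=\alpha_L$ and $I'(\varphi)=\lambda$, (23) shows that the mean number of traps in a height $M$ is

$$\frac ML\int d\mathcal N_{F(s)}=e^{-s}(1+o(1)). \tag{26}$$

Divide the cylinder into $N=\lfloor Me^{-L^{1/20}}\rfloor$ equal horizontal strips. They are independent, and each can be regarded as part of a nonperiodic medium. Call a probability or a mean number *negligible* if it is at most $e^{-L^c}/N$ per strip. The following four steps show that, up to negligible events, a strip contains either no pinned configuration or a single trap with all pinned configurations close to it.

*Confinement.* By the Mecke formula, the mean number of pinned configurations with some $|f_j|>L^2$ is at most $MC^Le^{-cL^2}$. We may thus assume that every pinned configuration has height range at most $L^5$.

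*Boundaries.* Cut a pinned ring at column 0, where its well has strength $h$. The remaining path has gain at least $F-h$. By (5) and (7), for an interval of length $x$,

$$P(\text{some pinned configuration has }u_0\text{ in the interval})\le CxL^3e^{-LI(F)}. \tag{27}$$

Pinned configurations within $3L^5$ of a strip boundary are therefore negligible. If a strip contains pinned configurations, the least of them is then a trap, because a bubble would produce a lower one in the same strip.

*Disjoint competitors.* Insert a trap $u$ with the Mecke formula. The absence of bubbles is preserved by deleting other wells. By the Harris inequality and (27), the conditional probability that the strip contains a pinned configuration sharing no well with $u$ is at most $e^{-cL}$.

*Touching competitors.* Suppose that a pinned $u'$ shares a well with $u$. Then $u'\ge u$, since otherwise $\min(u,u')-u$ would contain a bubble. In particular, distinct traps cannot touch.

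We may assume that all strengths in the strip are at most $L^{1/10}$ and that all loads of $u$ are at least $-L^{1/10}$. For wells outside $u$, this follows from the Harris inequality and a union bound. For a site of $u$, delete its column: an exceptional strength or load contributes a factor $Ce^{-cL^{1/10}}$, and the other columns contribute at most $Z_{L-1}$.

The difference $v=u'-u$ then satisfies $\Delta v\le2L^{1/10}$ everywhere. Each positive excursion of $v$ has entry slope at most $2L^{1/10}$ and gain at least $-4L^{1/10}$. Deleting a contact column and applying (16) shows that excursions longer than $L^{1/5}$ are negligible. Shorter excursions have height at most $2L^{1/2}$. So all pinned configurations in the strip lie within $2L^{1/2}$ of its trap.

Let $F^{(i)}$ be the critical force of strip $i$, and let $U^{(i)}$ be the shape of a configuration attaining it. That configuration is pinned at every smaller force. Equations (25) and (26) now give, for fixed $s$ and every bounded Lipschitz functional $\Psi$,

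$$N\,\overline{\Psi(U^{(i)})\,1_{F^{(i)}\ge F(s)}}\longrightarrow e^{-s}\,\overline{\Psi(\sqrt DX)}.$$

Since the strips are independent, their rescaled thresholds converge to a Poisson process of intensity $e^{-s}ds$, with independent marks distributed as $\sqrt DX$. The highest point gives the joint limit stated in the theorem.

It remains to prove convergence of the mean of $\omega=w^2/L^3$. By (25), (26) and the four steps above, the strip maximizers of height range at most $L^5$ satisfy

$$N\,\overline{\omega^2\,1_{F^{(i)}\ge F(s)}}\le Ce^{-s}\qquad(|s|\le\ln^2L).$$

The probability that none of the other strips reaches $F(s+1)$ is at most $\exp(-ce^{-s})$. Sum the product of these bounds over the integers $s$ in this range, omitting the second factor for the largest one. This bounds the mean of $\omega^2$ outside an event of probability at most $e^{-L^c}$.

On that exceptional event a crude bound suffices. Let $h^*$ be the largest $|h|$ in the sample. Let $x^*$ be the maximum over columns of the height of the first well above 0. Then $F_c\ge-h^*-2x^*$, so (1) and $\sum_j\Delta u_j=0$ imply $w\le CL^3(h^*+x^*)$. Each moment of this bound grows at most polynomially in $L$. By the Cauchy–Schwarz inequality, the exceptional event contributes $o(1)$.

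Thus $\omega$ is uniformly integrable, and

$$\frac{\overline{w^2}}{L^3}\to D\,\overline{\int_0^1X^2}=2D\sum_{n\ge1}\frac1{(2\pi n)^4}=\frac D{720}.$$

This completes the proof of the theorem.

### F. Crossover to particle depinning

For Gaussian strengths of variance $\sigma^2>0$, we now show that as $\alpha\to\infty$

$$\varphi(\alpha)\sim\sigma\sqrt{2\alpha},\qquad D(\alpha)=\sigma^2\Big[1+\frac{1+o(1)}{2\alpha}\Big]. \tag{28}$$

By (3) and (5), the words of length $n$ spanned by a bubble have weight at most

$$m(\lambda/2)^{2n}=[\beta m(\lambda)]^n,\qquad\beta=\frac4\lambda e^{-\sigma^2\lambda^2/4}.$$

Write $\sum_nZ_nx^n=(1-\sum_{n\ge1}J_nx^n)^{-1}$. Then $J_n$ is the weighted integral, over words of length $n$, of a sum over all divisions into reduced subwords. A division into $p$ subwords has sign $(-1)^{p-1}$.

If no bubble contains some pair of adjacent columns, the terms with and without a cut between them cancel. For $n\ge2$, a contributing word is therefore covered by bubbles, and some disjoint subfamily covers at least half of it. There are at most $2^n$ divisions and $4^n$ disjoint families. For large $\lambda$ this gives

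$$|J_1-m(z)|\le\beta m(\lambda),\qquad|J_n|\le[8\sqrt\beta\,m(\lambda)]^n\quad(n\ge2).$$

These bounds hold at complex tilt $z$ with $\operatorname{Re}z=\lambda$. For $|\operatorname{Im}z|\le1$ we also have $|m(z)|\ge cm(\lambda)$.

By Rouché's theorem, $1-\sum_nJ_nx^n$ has exactly one zero in $|xm(z)|<2$. It is analytic in $z$ and equals $[1+O(\beta)]/m(z)$. At real tilt it is the radius of convergence $e^{-\Lambda}$. Cauchy's estimate then gives

$$\Lambda''(\lambda)=\sigma^2+\lambda^{-2}+O(e^{-c\lambda^2}),\qquad\Lambda'\sim\sigma^2\lambda,\qquad\alpha\sim\tfrac12\sigma^2\lambda^2,$$

which proves (28).

To leading order the threshold is $\sigma\sqrt{2\ln M/L}$, that of a single particle in a Gaussian force landscape of variance $\sigma^2/L$. The square width stops growing and approaches $\sigma^2L^3/720$, the Larkin value for the bare disorder.

## IV. Conclusions

We have found the joint limit law of the critical force and the critical configuration for $M=e^{\alpha L}$, for every $\alpha>0$. The configuration is Gaussian with roughness exponent $3/2$, and (10) expresses its amplitude through the critical force alone. The reason is that a long competitor to a rare pinned string is exponentially unlikely. The loads then decorrelate along the string, and the slope performs a random walk.

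The proof uses narrow wells, and it does not cover the smooth spline potential simulated in Ref. [2]. It also does not determine $\zeta$ or the function $G$ at fixed $k$.

Equation (10) does suggest how the two regimes match. Suppose that $\varphi(\alpha)-\varphi(0^+)\simeq A\alpha^{1/\nu}$ as $\alpha\to0$, with $\nu=1/(2-\zeta)$, and that this expansion may be differentiated twice. Then (10) becomes

$$\overline{w^2}\simeq\frac{A^2}{720\,\nu(\nu-1)}\,L^{2\zeta}(\ln M)^{3-2\zeta}.$$

We conjecture that this form, with $\ln k$ in place of $\ln M$, holds throughout $1\ll\ln k\ll L$.
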